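\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\layer}{\mathcal{L}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\Qt}{\tilde{Q}}
\newcommand{\gr}{\nabla_{\!g}}
\newcommand{\AssWidth}{\mbox{$\langle\Omega1\rangle$}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{PROOF}{\begin{proof}[\textsc{Proof:}]}{\end{proof}}
\theoremstyle{remark}
\newtheorem{Ex}{EXAMPLE}

\begin{document}
\title{\textbf{Two-Sided Estimates for Bound States\\ in Curved Quantum Layers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet Laplacian in a layer of constant width about a complete
non-compact surface in~$\Real^3$. Its spectrum below the first transverse energy
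is shown to lie, eigenvalue by eigenvalue, between the spectra of two
Schr\"odinger operators on the surface. Their potentials are universal multiples
of one explicit attractive potential, which measures how far the surface is from
being umbilic on the scale of the width. Only the hypotheses needed to define the
layer are used. We also determine the logarithm of the ground-state binding energy
up to a universal factor.

\medskip\noindent
\textbf{Key-Words:} quantum layers, Dirichlet Laplacian, counting function,
binding energy, effective potential, Gauss map
\end{abstract}

\section{Introduction}
A quantum particle kept between two parallel hard walls can be trapped by bending
the walls. If they are flat and a distance~$2a$ apart, the spectrum starts
at~$\kappa_1^2$, where $\kappa_1:=\pi/(2a)$. If they follow a curved
surface~$\Sigma$, spectrum appears below this value. For thin layers the reason is
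well understood: as $a\to0$, the Hamiltonian shifted by~$\kappa_1^2$ is
approximated by
\begin{equation}\label{thin}
  -\Delta_g-\tfrac14(k_1-k_2)^2,
\end{equation}
where $k_1,k_2$ are the principal curvatures of~$\Sigma$; see~\cite{DEK,KRT}.

For a fixed width, even the existence of one bound state was a long-standing
problem. Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k~\cite[Thm.~2.1]{DEK} proved it for
non-planar, asymptotically planar surfaces with a pole, under any of four
additional conditions. These involve the sign of the total Gauss curvature,
thinness, infinite total mean curvature, and cylindrical symmetry. The pole was
removed in~\cite{CEK}, and convex surfaces were treated in~\cite{LL,LR}. Recently
Hua, Lu and Wang~\cite{HLW} removed all the additional conditions. They showed that
the spectrum starts below~$\kappa_1^2$ for every non-planar complete non-compact
immersed surface of bounded curvature and every admissible width. They also covered
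higher codimension, and gave conditions on the total Gauss curvature which produce
infinitely many bound states.

These theorems do not tell how strongly the particle is bound, nor how many states
lie below a given energy. Such information is available in special situations, for
instance for mildly curved planes~\cite{EK} and for conical or parabolic
layers~\cite{OP,EL}. There is also a general lower bound on the spectral threshold
in terms of the extreme principal curvatures~\cite{FK}.

In this paper we address both questions for an arbitrary layer. The
operator~(\ref{thin}) does not give the answer, since a layer of fixed width hardly
feels curvature which oscillates on a much shorter scale. We show that, once the
potential is coarse-grained on the scale of the width, it controls the whole
spectrum below~$\kappa_1^2$ from both sides. The only loss is a change of the
coupling constant by a factor which depends neither on the surface nor on the width.

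\section{Survey of the Paper}
Throughout, $\Sigma$ is a connected, oriented, non-compact surface without
boundary, and $p:\Sigma\to\Real^3$ is a $C^2$ immersion whose induced metric~$g$ is
complete. We write $n$ for the unit normal, $d$ for the geodesic distance and
$B(x,\rho)$ for the geodesic discs. The only assumption on the half-width~$a>0$ is
the usual one,
\begin{description}
\item\framebox{\AssWidth\quad
  $a\,\max\{\|k_1\|_\infty,\|k_2\|_\infty\}<1$}
\end{description}
The \emph{layer} is $\Omega:=\Sigma\times(-a,a)$ with the flat metric induced by
$\layer(x,u):=p(x)+u\,n(x)$, and $H:=-\Delta_D^\Omega$ is its Dirichlet Laplacian.
If $\layer$ is injective, this is the Euclidean layer of~\cite{DEK}. We shall not
need injectivity.

A connected piece of surface lies on a sphere or a plane exactly when $n+mp$ is
constant on it for some $m\in\Real$. With $r:=a/10$ we therefore define the
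\emph{effective potential}
\begin{equation}\label{defV}
  V(x):=\frac{2}{\pi r^4}\,\min_{m\in\Real,\ b\in\Real^3}
  \int_{B(x,r)}|n+mp-b|^2\,d\Sigma .
\end{equation}
By Taylor's formula, $V\to\frac14(k_1-k_2)^2$ as $a\to0$. We denote by~$V_0$ the
same expression with $m=0$. Thus $V\le V_0$, and $V_0$ measures the oscillation of
the normal.

Section~\ref{Sec.Pre} collects the geometric tools. In Section~\ref{Sec.Upper} we
bound the number of bound states from above, by factorizing the energy form with the
help of a smoothed normal field. In Section~\ref{Sec.Lower} we bound it from below by
means of trial functions. Section~\ref{Sec.Ground} deals with the ground state.
Section~\ref{Sec.Counter} shows that $V$ cannot be replaced by the pointwise
potential of~(\ref{thin}).

To state the results, let $\Num(A,\lambda)\in\{0,1,\dots,\infty\}$ be the rank of the
spectral projection of a self-adjoint operator~$A$ on $(-\infty,\lambda)$.

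\begin{thm}\label{Thm.Main}
There are universal constants $0<c_-<c_+$ such that for every surface~$\Sigma$ as
above, every half-width satisfying \emph{\AssWidth} and every $E\ge0$,
$$
  \Num(-\Delta_g-c_-V,\,-E)\ \le\ \Num(H,\,\kappa_1^2-E)\ \le\
  \Num(-\Delta_g-c_+V,\,-E).
$$
\end{thm}

\begin{thm}\label{Thm.Ground}
Assume \emph{\AssWidth} and suppose that $\Sigma$ is not a plane. Put
$$
  \Lambda:=\inf_{x\in\Sigma,\ \rho\ge a}
  \bigg\{1+\ln\frac{\rho}{a}+\Big(\int_{B(x,\rho)}V_0\,d\Sigma\Big)^{-1}\bigg\}.
$$
Then the binding energy $E_1:=\kappa_1^2-\inf\sigma(H)$ is positive and, with
universal constants $c,C>0$,
$$
  c\,\Lambda\ \le\ 1+\ln\frac{\kappa_1^2}{E_1}\ \le\ C\Lambda .
$$
\end{thm}

If the curvatures vanish at infinity, so does~$V$. The spectrum of~$H$
below~$\kappa_1^2$ is then discrete by Theorem~\ref{Thm.Main}, and it is non-empty by
Theorem~\ref{Thm.Ground} unless $\Sigma$ is a plane. Hence the existence theorems
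of~\cite{DEK} and, in~$\Real^3$, of~\cite{HLW} follow. In addition, the $j$-th
eigenvalue of $H-\kappa_1^2$ is enclosed between the $j$-th minimax values of
$-\Delta_g-c_\pm V$, for every~$j$. The estimates remain uniform when $a$ approaches
the limit allowed by~\AssWidth.

We have not tried to compute or optimize the constants, so the theorems do not
replace exact asymptotics where these are known. We also leave open the extension to
tubes of higher codimension.

By scaling we take from now on $a=1$ and $r=1/10$. The letters $c,C$ denote positive
universal constants which may change from line to line; a dependence on a parameter is
shown by a subscript. All functions are real. Integrals without a specified measure
are taken over~$\Sigma$, or the indicated part of it, with respect to~$d\Sigma$. The
norms of $L^2(\Sigma)$ and $L^2(\Omega)$ are $\|\cdot\|_g$ and~$\|\cdot\|$.

\section{Preliminaries}\label{Sec.Pre}

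\subsection{The Surface Geometry}
We identify tangent vectors with their images under~$dp$. The Weingarten map $L:=-dn$
has eigenvalues $k_1,k_2\in(-1,1)$, and $K:=\det L$, $M:=\frac12\tr L$.

The curvature bound has the following standard consequences. For $\rho\le\frac12$,
each point~$x$ has a neighbourhood $P(x,\rho)$, called a \emph{patch}, which is a graph
over the disc of radius~$\rho$ in the tangent plane. Its slope is at most one, its
second derivatives are bounded by~$C$, and
$B(x,\rho)\subset P(x,\rho)\subset B(x,2\rho)$. Hence the area $|B(x,\rho)|$ is
comparable to~$\rho^2$ for such~$\rho$, any $B(x,R)$ is covered by $C_R$ discs of
radius~$r$, and the Poincar\'e and Sobolev inequalities hold uniformly on patches.

Cover~$\Sigma$ by the patches of radius~$\frac12$ about a maximal $r$-separated set.
Points at a distance less than~$R$ are linked by a chain of at most~$C_R$ of them,
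consecutive ones overlapping in an area at least~$c$. The Poincar\'e inequality along
these chains gives
\begin{equation}\label{Poinc}
  \iint_{d(x,y)<R}|\varphi(x)-\varphi(y)|^2\,d\Sigma(x)\,d\Sigma(y)
  \le C_R\,\|\gr\varphi\|_g^2 .
\end{equation}

We use one global result. For any $x\in\Sigma$ and $\rho>0$, the function
$\eta_\rho:=(1-d(x,\cdot)/\rho)_+^2$ satisfies
\begin{equation}\label{BC}
  \int K\eta_\rho^2+3\,\|\gr\eta_\rho\|_g^2\le2\pi .
\end{equation}
This holds on every complete non-compact oriented surface
by~\cite[Lemma~2.3]{BC}, and extends to $C^2$ immersions by approximation;
see~\cite[Eq.~(5)]{HLW}. Note also that
\begin{equation}\label{eta}
  \rho^2\|\gr\eta_\rho\|_g^2=4\int\eta_\rho
  \ \ge\ \max\big\{|B(x,\rho/2)|,\ \|\eta_\rho\|_g^2\big\}.
\end{equation}

Let $(m_x,b_x)$ be the minimizer in~(\ref{defV}), and put $\ell_x(z):=b_x-m_xz$ for
$z\in\Real^3$.

\begin{lemma}\label{Lem.V}
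One has $V\le V_0\le C$. Moreover, for $x,y\in\Sigma$:
\begin{itemize}
\item[\emph{(a)}] $|n-\ell_x\circ p|\le CV(x)^{1/4}$ on the closure of $B(x,r)$;
\item[\emph{(b)}] $V(x)^{1/2}\le C\big(V(y)^{1/4}+d(x,y)\big)$;
\item[\emph{(c)}] $|m_x-m_y|+|(\ell_x-\ell_y)(p(x))|\le C\big(V(x)+V(y)\big)^{1/2}$
if $d(x,y)\le r/2$.
\end{itemize}
Statements \emph{(a)} and \emph{(b)} hold also for $V_0$ and its minimizer.
\end{lemma}
\begin{PROOF}
The choice $b=0$ bounds~$V_0$. The norm of $b-mp$ in $L^2(B(x,r/2))$ is comparable to
$|m|+|b-mp(x)|$. This gives~(c) and the uniqueness of the minimizer. It also shows that
$h:=|n-\ell_x\circ p|$ is $C$-Lipschitz on~$\Sigma$ and bounded by~$C$ on $B(x,r)$.

If $z\in B(x,r)$ and $s\le r$, then $B(z,s)\cap B(x,r)$ contains a disc of radius~$s/2$.
Taking $s=c\,h(z)$ we get $V(x)\ge c\,h(z)^4$, which is~(a). For~(b), use~$\ell_y$ as a
competitor at~$x$, and observe that every point of $B(x,r)$ is within $d(x,y)$ of
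$B(y,r)$. The proofs for~$V_0$ are the same.
\end{PROOF}

\begin{lemma}\label{Lem.Sphere}
There is a universal $\delta_0>0$ such that $|m_x|\le\frac12$ whenever $V\le\delta_0$
on $B(x,10)$.
\end{lemma}
\begin{PROOF}
Applying Lemma~\ref{Lem.V}(c) along shortest paths, and then~(a), we get
$|n-\ell_x\circ p|\le C\delta_0^{1/4}\le\frac14$ on $B(x,10)$. Suppose $|m_x|>\frac12$.
Then $\Pi:=\ell_x\circ p/|\ell_x\circ p|$ is a local diffeomorphism of $B(x,10)$ into
the unit sphere~$S^2$, with $|d\Pi(e)|\ge\frac13|e|$ for all tangent vectors~$e$.

Since $3\pi<10$, all meridians from $\Pi(x)$ to its antipode lift to paths starting
at~$x$. The endpoints of the lifts vary continuously in a discrete fibre, so they
coincide. We obtain a continuous section $S^2\to\Sigma$ of~$\Pi$. Its image is open and
compact, which is impossible because $\Sigma$ is connected and non-compact.
\end{PROOF}

For local averaging we shall use the kernel $\theta(x,y)$ which is proportional to
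$(r/4-d(x,y))_+$ and normalized by $\int\theta(x,y)\,d\Sigma(x)=1$. It is bounded
by~$C$ and $C$-Lipschitz in~$y$.

\subsection{The Layer Geometry}
The map~$\layer$ provides local Cartesian coordinates on~$\Omega$. The symbols
$\nabla$, $\Div$ and the Jacobian matrix~$D$ refer to them. We have $\nabla u=n$ and
$$
  |\nabla\psi|^2=|(1-uL)^{-1}\gr\psi|^2+(\partial_u\psi)^2,\qquad
  d\Omega=J\,d\Sigma\,du,
$$
where $J:=(1-uk_1)(1-uk_2)=1-2Mu+Ku^2\le4$. The normalized transverse ground state
$\chi(u):=\cos\kappa_1u$ satisfies $1-|u|\le\chi\le1-u^2$. In particular,
\begin{equation}\label{lift}
  \chi\,|\nabla h|\le2\,|\gr h|\qquad\text{if $h$ does not depend on $u$.}
\end{equation}
The weight~$J$ has no universal positive lower bound. The next lemma serves instead.

\begin{lemma}\label{Lem.Hardy}
Let $h$ be Lipschitz on $[-1,1]$ and $\bar h:=\int_{-1/2}^{1/2}h\,du$. At every point
of~$\Sigma$,
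\begin{align}
  \int_{-1}^1(h-\bar h)^2J\,du&\le C\int_{-1}^1\chi^2h'^2J\,du,\label{Hardy}\\
  \sup_{|u|\ge1/2}h^2J&\le C\int_{-1}^1(h^2+h'^2)J\,du.\label{tail}
\end{align}
\end{lemma}
\begin{PROOF}
Consider $u\ge0$; the other half is symmetric. The function
$J_*:=\prod_i(1-u\max\{k_i,0\})$ is non-increasing, and $J_*\le J\le4J_*$. For
$h_0:=h-h(0)$,
$$
  \int_0^1h_0^2J_*\,du\le-\int_0^1h_0^2\,\big((1-u)J_*\big)'du
  =2\int_0^1h_0h'(1-u)J_*\,du .
$$
The Schwarz inequality gives~(\ref{Hardy}) with $h(0)$ in place of~$\bar h$. This
suffices, because $|h(0)-\bar h|^2\le\int_{-1/2}^{1/2}h'^2du$ and $J\ge\frac14$ for
$|u|\le\frac12$. To get~(\ref{tail}), average the inequality
$J(u)|h(u)-h(v)|^2\le4\int_0^1h'^2J\,du$ over $v\in(0,\frac12)$.
\end{PROOF}

\subsection{The Hamiltonian}
The operator $H-\kappa_1^2$ is associated with the form
$$
  \Qt[\psi]:=\|\nabla\psi\|^2-\kappa_1^2\|\psi\|^2,\qquad\psi\in W^{1,2}_0(\Omega).
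$$
Compactly supported Lipschitz functions on~$\Omega$ are a form core. The form domain
also contains the Lipschitz functions of compact support in $\Sigma\times[-1,1]$ which
vanish at $u=\pm1$. Below, $\varphi$ always denotes a compactly supported Lipschitz
function on~$\Sigma$; these are a form core for $-\Delta_g-c_\pm V$. Recall that
$\Num(A,\lambda)$ is the supremum of the dimensions of the subspaces of a form core on
which the form of $A-\lambda$ is negative definite.

\section{Upper Bound on the Number of Bound States}\label{Sec.Upper}
Let $\delta\in(0,\delta_0]$ be a small universal number, to be fixed later. Until then
$c$ and~$C$ do not depend on it. Put
$$
  \mathcal{S}:=\{V>\delta\},\qquad t:=d(\cdot,\mathcal{S}),\qquad
  \mathcal{G}:=\{t>11\},
$$
with $t=\infty$ if $\mathcal S$ is empty. Over~$\mathcal G$ the layer is locally close
to a slab or a spherical shell, and we glue the normal fields of these models. For
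$y\in\mathcal G$ define
\begin{gather*}
  \mu(y):=\int\theta(x,y)\,m_x\,d\Sigma(x),\qquad
  \ell(y,u):=\int\theta(x,y)\,\ell_x(\layer(y,u))\,d\Sigma(x),\\
  w(y):=\int_{B(y,r/4)}\Big(V(x)+|n(y)-\ell_x(p(y))|^2\Big)\,d\Sigma(x).
\end{gather*}
Lemma~\ref{Lem.Sphere} gives $|\mu|\le\frac12$. By Lemma~\ref{Lem.V}(a), both $w$ and
its integrand are at most $C\delta^{1/2}$. Furthermore, almost everywhere,
\begin{equation}\label{glue}
  |\ell-(1-\mu u)n|+|\gr\mu|+\chi\,|D\ell+\mu I|\le C\sqrt w .
\end{equation}
The first term is estimated by means of
$\ell_x(\layer(y,u))=\ell_x(p(y))-m_xu\,n(y)$. In the other two the derivative falls
on~$\theta$, because $D\ell_x=-m_xI$. The $y$-gradient of~$\theta$ has zero integral
in~$x$, so we may subtract from $m_x$ and~$\ell_x$ their means over $x\in B(y,r/4)$.
Then Lemma~\ref{Lem.V}(c) and~(\ref{lift}) apply.

\begin{lemma}\label{Lem.Factor}
Let $\delta$ be small enough, let $\psi$ be Lipschitz with compact support in
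$\mathcal G\times(-1,1)$, and put $f:=(1-\mu u)\psi/\chi$. Then
$$
  \Qt[\psi]\ge c\int_\Omega\chi^2|\nabla f|^2d\Omega-C\int_\Omega wf^2d\Omega .
$$
\end{lemma}
\begin{PROOF}
By~(\ref{glue}) we have $|\ell|\ge\frac14$. Introduce the vector fields
$$
  N:=\frac{\ell}{|\ell|},\qquad Y:=\tfrac12\big((DN)N-(\Div N)N\big),\qquad
  X:=\frac{\chi'}{\chi}N+Y .
$$
The identity $2\Div Y=\tr\big((DN)^2\big)-(\Div N)^2$ holds for smooth fields, and
hence in the sense of distributions for the locally Lipschitz field~$N$. Since $|N|=1$,
we also have $2N\cdot Y=-\Div N$ and $4|Y|^2=|(DN)N|^2+(\Div N)^2$. Using
$-(\chi'/\chi)'=\kappa_1^2/\chi^2=\kappa_1^2+(\chi'/\chi)^2$, we find
$\Div X+|X|^2=-\kappa_1^2+\mathcal{R}$, where
$$
  \mathcal R:=\frac{\kappa_1^2}{2\chi^2}|N-n|^2+\frac12\tr\big((DN)^2\big)
  -\frac14(\Div N)^2+\frac14|(DN)N|^2 .
$$
An integration by parts thus gives
\begin{equation}\label{factor}
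  \Qt[\psi]=\|\nabla\psi-X\psi\|^2-\int_\Omega\mathcal R\,\psi^2d\Omega .
\end{equation}

By~(\ref{glue}), $|N-n|\le C\sqrt w$ and
$$
  DN=-\frac{\mu}{|\ell|}(I-N\otimes N)+F,\qquad |F|\le C\sqrt w/\chi,
$$
where the range of~$F$ is orthogonal to~$N$. On substitution the terms of order zero
and one in~$F$ cancel, and the last three terms of~$\mathcal R$ become
$\frac12\tr(F^2)-\frac14(\tr F)^2+\frac14|FN|^2$. Therefore
$\mathcal R\le Cw/\chi^2$.

Similarly $|Y-\mu N/|\ell||\le C|F|$. For $\Phi:=\chi/(1-\mu u)$ we have
$$
  \nabla\ln\Phi=\frac{\chi'}{\chi}\,n+\frac{\mu n+u\nabla\mu}{1-\mu u},
  \qquad\text{so that}\qquad |X-\nabla\ln\Phi|\le C\sqrt w/\chi .
$$
As $\psi=\Phi f$, it follows that
$|\nabla\psi-X\psi|^2\ge\frac12\Phi^2|\nabla f|^2-Cwf^2$. It remains to insert both
estimates into~(\ref{factor}).
\end{PROOF}

\begin{thm}\label{Thm.Upper}
The second inequality of Theorem~\ref{Thm.Main} holds with a universal~$c_+$.
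\end{thm}
\begin{PROOF}
Since $H\ge0$, we may assume $E<\kappa_1^2$.

\emph{Localization.}
Let $\tau$ be the distance in~$\Omega$ from $\{t\le12\}\times(-1,1)$. We claim that
$\tau\ge r/10$ wherever $t\ge13$. A path between these two regions passes over a
point~$x$ with $t(x)=12$ and over a point~$y$ with $d(x,y)=r$. By
Lemma~\ref{Lem.V}(a), the $2$-Lipschitz map $\layer-u\,n(x)$ changes between them by
$$
  p(y)-p(x)+u\big(n(y)-n(x)\big)=(1-um_x)\big(p(y)-p(x)\big)+O(\delta^{1/4}).
$$
Here $|m_x|\le\frac12$ and $|p(y)-p(x)|\ge r/2$. For small~$\delta$ the change is at
least~$r/5$, which proves the claim.

The function $\alpha:=\frac\pi2(1-10\tau/r)_+^2$ satisfies
$|\nabla\alpha|^2\le C\sin\alpha$. For $\psi$ in the form core put
$\psi_1:=\psi\cos\alpha$ and $\psi_2:=\psi\sin\alpha$. Then $\psi_1=0$ where $t\le12$,
and $\psi_2=0$ where $t\ge13$. We have
$\Qt[\psi]=\Qt[\psi_1]+\Qt[\psi_2]-\|\psi\nabla\alpha\|^2$ and
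$\psi^2|\nabla\alpha|^2\le C(|\psi_1|+|\psi_2|)|\psi_2|$. Hence
$\Qt[\psi]+E\|\psi\|^2\ge I_1+I_2$, where
\begin{align*}
  I_1&:=\Qt[\psi_1]+E\|\psi_1\|^2-\delta\int_{\{t<13\}\times(-1,1)}\psi_1^2\,d\Omega,\\
  I_2&:=\|\nabla\psi_2\|^2-C_\delta\|\psi_2\|^2 .
\end{align*}

\emph{The part far from $\mathcal S$.}
Let $f:=(1-\mu u)\psi_1/\chi$ and $\varphi:=\int_{-1/2}^{1/2}f\,du$, both extended by
zero. We apply Lemma~\ref{Lem.Factor} and write $f^2\le2\varphi^2+2(f-\varphi)^2$.
Since $w+\delta\le C\delta^{1/2}$, the contribution of $f-\varphi$ is absorbed, for
small~$\delta$, by means of~(\ref{Hardy}). Keeping only the region $|u|<\frac12$ in the
positive terms, we get
$$
  I_1\ge c\big(\|\gr\varphi\|_g^2+E\|\varphi\|_g^2\big)
  -C\int_{\mathcal G} w\varphi^2-C\delta\int_{\{t<13\}}\varphi^2 .
$$
In the double integral $\int w\varphi^2$ we use
$\varphi(y)^2\le2\varphi(x)^2+2|\varphi(x)-\varphi(y)|^2$. Then (\ref{defV})
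and~(\ref{Poinc}) give
$$
  \int_{\mathcal G} w\varphi^2\le C\int V\varphi^2+C\delta^{1/2}\|\gr\varphi\|_g^2 .
$$
Moreover $\varphi$ vanishes on the unit discs centred in~$\mathcal S$, so (\ref{Poinc})
with $R=14$ gives $\int_{\{t<13\}}\varphi^2\le C\|\gr\varphi\|_g^2$. We now
fix~$\delta$ so small that these errors are absorbed too. For all large~$c_+$,
\begin{equation}\label{I1}
  I_1\ge c\,s_E[\varphi],\qquad
  s_E[\varphi]:=\|\gr\varphi\|_g^2+E\|\varphi\|_g^2-c_+\int V\varphi^2 .
\end{equation}

\emph{The part near $\mathcal S$.}
Let $\{x_i\}$ be a maximal $1$-separated subset of~$\mathcal S$, and let $k\le\infty$
be its cardinality. Then $\psi_2$ is supported over the discs $B(x_i,14)$.
By~(\ref{tail}), the region $|u|>1-\varepsilon$ contributes at most
$C\varepsilon(\|\psi_2\|^2+\|\nabla\psi_2\|^2)$ to $\|\psi_2\|^2$.

In the region $|u|\le1-\varepsilon$ the metric is comparable to the product metric, with
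constants~$C_\varepsilon$. Cover its part over the above discs, with bounded overlap,
by at most $C_hk$ cells, each a product of a patch and an interval of size~$h$. If
$\psi_2$ has zero mean on each cell, this region contributes at most
$C_\varepsilon h^2\|\nabla\psi_2\|^2$. Choosing first~$\varepsilon$ and then~$h$ small,
we conclude that $I_2\ge0$ as soon as $\psi$ satisfies $C_1k$ linear conditions, where
$C_1$ is a universal integer.

\emph{Counting.}
By Lemma~\ref{Lem.V}(b), $V\ge c$ on a disc of universal radius less than~$\frac12$
about each~$x_i$. Place in each of these discs $C_1$ bump functions of universal size
with disjoint supports. If $c_+$ is large, $s_E$ is negative on all of them for
$E<\kappa_1^2$. This settles the case $k=\infty$.

If $k<\infty$, let $\Qt+E\|\cdot\|^2$ be negative definite on a subspace of the core of
dimension~$j$. On a subspace of dimension at least $j-C_1k$ we have $I_2\ge0$. There
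(\ref{I1}) gives $s_E[\varphi]<0$ for $\psi\ne0$; in particular, the linear map
$\psi\mapsto\varphi$ is injective. These functions~$\varphi$ vanish where $t\le12$, so
their supports are disjoint from those of the $C_1k$ bumps. Together they span a space
of dimension at least~$j$ on which $s_E$ is negative definite.
\end{PROOF}

\section{Lower Bound on the Number of Bound States}\label{Sec.Lower}
The goal of this section is a single profile~$\Psi$ which turns every function
on~$\Sigma$ into a good trial function.

\begin{thm}\label{Thm.Lower}
There is a locally Lipschitz function $\Psi$ on $\Sigma\times[-1,1]$ with
$c\chi\le\Psi\le C\chi$ such that, for all~$\varphi$,
$$
  \Qt[\varphi\Psi]\le C\|\gr\varphi\|_g^2-c\int V\varphi^2 .
$$
\end{thm}
\noindent
It follows that, for a small universal~$c_-$,
$$
  \Qt[\varphi\Psi]+E\|\varphi\Psi\|^2
  \le C\Big(\|\gr\varphi\|_g^2+E\|\varphi\|_g^2-c_-\int V\varphi^2\Big).
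$$
This gives the first inequality of Theorem~\ref{Thm.Main}.

\subsection{Transverse Profiles}
We start with a variant of the trial function $(1+Mu)\chi$ of~\cite[Sec.~5]{DEK}. For
any Lipschitz $\mu:\Sigma\to[-\frac12,\frac12]$ put
$$
  \Psi_\mu:=\frac{\chi}{(1-\mu u)\sqrt{\omega(\mu)}},\qquad
  \omega(\mu):=\int_{-1}^1\frac{\chi^2\,du}{(1-\mu u)^4}.
$$

\begin{lemma}\label{Lem.Profile}
There is a universal $T\ge1$ such that
\begin{align}
  \Qt[\varphi\Psi_\mu]&\le T\|\gr\varphi\|_g^2
  +\int\big(K-2\mu M+\mu^2+T|\gr\mu|^2\big)\varphi^2,\label{profile}\\
  \Qt[\varphi\chi]&\le q_0[\varphi]:=\tfrac85\|\gr\varphi\|_g^2+\int K\varphi^2 .
  \label{q0}
\end{align}
\end{lemma}
\begin{PROOF}
Let $h:=(1-\mu u)^{-1}$, so that $h'=\mu h^2$. Since
$\chi'^2-\kappa_1^2\chi^2=\frac12(\chi^2)''$, integration by parts gives
$$
  \int_{-1}^1\big((h\chi)'^2-\kappa_1^2h^2\chi^2\big)J\,du
  =\int_{-1}^1\chi^2\big(\tfrac12J''h^2+J'hh'+Jh'^2\big)du .
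$$
The last bracket equals $(K-2\mu M+\mu^2)h^4$. The longitudinal part of the energy is
at most $C\int(|\gr\varphi|^2+\varphi^2|\gr\mu|^2)$, because $J\le4$ and the norm of
$\chi(1-uL)^{-1}$ is at most~$2$. This proves~(\ref{profile}).

For $\mu=0$, the longitudinal coefficient in the first principal direction is
$\int_{-1}^1\chi^2(1-uk_2)(1-uk_1)^{-1}du$. Taking the even part of the integrand, we
see that it equals
$$
  \int_{-1}^1\chi^2\,\frac{1-Ku^2}{1-k_1^2u^2}\,du
  \le\int_{-1}^1(1-u^2)(1+u^2)\,du=\frac85 .
$$
The same holds in the second direction, and (\ref{q0}) follows.
\end{PROOF}

\subsection{A Regularized Gauss Map}
Hua, Lu and Wang~\cite{HLW} smooth the immersion with the resolvent of~$\Delta_g$,
compare the two Gauss maps, and combine~(\ref{BC}) with White's quantization of the
total curvature~\cite{Wh}. This subsection and the next give a local and quantitative
counterpart of that argument. We smooth the mean curvature instead of the immersion,
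which makes the tensor~$A$ below exactly trace-free.

Let $m$ be a solution of
$$
  m-T\Delta_gm=M,\qquad |m|\le1 .
$$
It is obtained from Dirichlet problems on an exhaustion of~$\Sigma$, using the maximum
principle. In the patches the metric has uniformly bounded first derivatives. Interior
estimates~\cite[Chaps.~8,~9]{GT} therefore bound~$m$ in $W^{2,4}(P(x,\frac14))$, and
hence in $C^{1,1/2}$, by a universal constant. Define
\begin{gather*}
  \xi:=-2T\gr m,\qquad A:=L-\gr\xi-m,\qquad\nu:=\frac{n+\xi}{|n+\xi|},\\
  U:=|\xi|^2+|A|^2,\qquad W:=m^2+U,
\end{gather*}
where $|A|$ is the Hilbert--Schmidt norm. Then $|\xi|\le C$ and
$\|U\|_{L^2(P(x,r))}\le C$. Since $\Div_g\xi=2(M-m)$, the symmetric tensor~$A$ is
trace-free. For the same reason, if $\mu=sm$ with a constant~$s$, the potential
in~(\ref{profile}) equals
\begin{equation}\label{pot}
  K-(2s-s^2)\Big(m^2+\frac{|\xi|^2}{4T}\Big)-s\Div_g(m\xi).
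\end{equation}
For a tangent vector~$e$ we have
\begin{equation}\label{dnu}
  d(n+\xi)(e)=-(m+A)e+(L\xi\cdot e)\,n .
\end{equation}
Let $K_\nu$ be the Jacobian of $\nu:\Sigma\to S^2$; recall that $K$ is the Jacobian
of~$n$. By~(\ref{dnu}), $|K_\nu|\le|d\nu|^2\le CW$.

\begin{lemma}\label{Lem.Gauss}
The following estimates hold:
\begin{gather}
  K_\nu\le m^2-c|A|^2+C|\xi|^2\big(|m|+|\xi|\big),\label{Knu}\\
  \Big|\int(K-K_\nu)\varphi^2\Big|\le C\int\sqrt U\,|\varphi|\,|\gr\varphi|,
  \label{swap}\\
  V(x)\le C\int_{P(x,r)}U,\qquad V_0(x)\le C\int_{P(x,r)}W.\label{VU}
\end{gather}
\end{lemma}
\begin{PROOF}
By~(\ref{dnu}), $(1+|\xi|^2)^{3/2}K_\nu=\det(m+A+\xi\otimes L\xi)$. This differs from
$\det(m+A)=m^2-\frac12|A|^2$ by at most $C|\xi|^2(|m|+|A|)$. Young's inequality and
$|\xi|\le C$ give~(\ref{Knu}).

Let $\varsigma$ be the area form of~$S^2$ and $\nu_s:=(n+s\xi)/|n+s\xi|$. The homotopy
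formula reads
$$
  (K_\nu-K)\,d\Sigma=dZ,\qquad
  Z(e):=\int_0^1\varsigma\big(\partial_s\nu_s,d\nu_s(e)\big)\,ds .
$$
It holds in the sense of distributions, by approximation of $n$ and~$\xi$ in
$W^{1,4}_{\rm loc}$. As $|Z|\le C|\xi|(1+|A|)\le C\sqrt U$, we get~(\ref{swap}).

On $P(x,r)$ the function $G:=n+\xi+m\,(p-p(x))$ satisfies $|dG|^2\le CU$
by~(\ref{dnu}). If $\bar G$ and $\bar m$ are the means over this patch, then
$$
  n+\bar m\,(p-p(x))-\bar G=(G-\bar G)-\xi-(m-\bar m)(p-p(x)),
$$
and the Poincar\'e inequality gives the bound on~$V$. Applied to $n+\xi$, it gives the
bound on~$V_0$.
\end{PROOF}

We use Lemma~\ref{Lem.Profile} with two choices of~$\mu$. The first is the truncation
$\hat m$ of~$m$ to $[-\frac12,\frac12]$. Let
$\mathcal B:=\{|m|+|\xi|\ge\beta\}$ with a small universal $\beta<\frac12$. The potential
in~(\ref{profile}) is given by~(\ref{pot}) with $s=1$, up to a bounded error supported
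in~$\mathcal B$. We integrate the divergence by parts and replace $K$ by~$K_\nu$.
By~(\ref{swap}), the two operations cost at most
$\varepsilon\int U\varphi^2+C_\varepsilon\|\gr\varphi\|_g^2$ for any $\varepsilon>0$.
When we insert~(\ref{Knu}), the terms~$m^2$ cancel. The last term of~(\ref{Knu}) is
bounded on~$\mathcal B$, and at most $|\xi|^2/(8T)$ elsewhere if $\beta$ is small. Thus
\begin{equation}\label{almost}
  \Qt[\varphi\Psi_{\hat m}]\le C\|\gr\varphi\|_g^2-c\int U\varphi^2
  +C\int_{\mathcal B}\varphi^2 .
\end{equation}

The second choice is $\mu=m/2$, which needs no truncation. By~(\ref{pot}), there are
universal $C_0,c_0>0$ such that
\begin{equation}\label{q1}
  \Qt[\varphi\Psi_{m/2}]\le q_1[\varphi]:=C_0\|\gr\varphi\|_g^2
  +\int\big(K-c_0(m^2+|\xi|^2)\big)\varphi^2 .
\end{equation}
By~(\ref{Knu}), $(1-\gamma)K_\nu-c_0(m^2+|\xi|^2)\le-cW$ for a universal
$\gamma\in(0,1)$ close to one. Using~(\ref{swap}) as before, we get
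\begin{equation}\label{q1W}
  q_1[\varphi]\le C\|\gr\varphi\|_g^2-c\int W\varphi^2
  +\gamma\min\Big\{\int K\varphi^2,\ \int K_\nu\varphi^2\Big\}.
\end{equation}

\subsection{Local Binding}
To remove the last term of~(\ref{almost}), we show that every point of~$\mathcal B$
carries a trial function of universal size and negative energy. The topological input is
the following form of the degree argument of~\cite{Wh}.

\begin{lemma}\label{Lem.Degree}
If $0\le\varphi\le1$, then
$$
  \int_0^1\dist\Big(\int_{\{\varphi>s\}}K_\nu,\ 4\pi\Int\Big)\,s\,ds
  \le C\int|d\nu|\,\varphi\,|\gr\varphi| .
$$
\end{lemma}
\begin{PROOF}
Suppose first that $\varphi$ and~$\nu$ are smooth. For a regular value~$s$ let $l(s)$ be
the integral of $|d\nu|$ along $\{\varphi=s\}$. If $l(s)<1$, each component of this level
set is mapped to a closed curve of some length~$l_i$, where $\sum l_i\le l(s)$. Such a
curve bounds a geodesic cone in~$S^2$ of area at most $Cl_i^2$. Attaching these cones to
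$\nu|_{\{\varphi\ge s\}}$, we obtain a map of a closed oriented surface to~$S^2$. Its
signed area is $4\pi$ times its degree. Hence the distance in the statement is at most
$Cl(s)$. For $l(s)\ge1$ this bound is trivial. The coarea formula now gives the claim.

In general, approximate $\varphi$ and~$\nu$ uniformly and in $W^{1,2}$ on a compact set.
The inner integrals converge for all but countably many~$s$, and the distance is at
most~$2\pi$, so both sides converge.
\end{PROOF}

For $x\in\Sigma$ and $R\ge3$, let $e(x,R)\ge0$ be the supremum of $-q_i[\eta]$ over
$i\in\{0,1\}$ and over all $2$-Lipschitz functions $\eta:\Sigma\to[0,1]$ which vanish
outside $B(x,R^4)$.

\begin{lemma}\label{Lem.Key}
There is a universal $c_*>0$ such that, if $e(x,R)+1/\ln R\le c_*$, then
$$
  \int_{B(x,R)}W\le C\Big(e(x,R)+\frac1{\ln R}\Big).
$$
\end{lemma}
\begin{PROOF}
Write $B_\rho:=B(x,\rho)$ and $e:=e(x,R)\le1$. For $1\le\rho\le R^4$, (\ref{BC}) gives
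$-1\le q_0[\eta_\rho]\le2\pi-\|\gr\eta_\rho\|_g^2$, so $\|\gr\eta_\rho\|_g\le C$. We
apply~(\ref{eta}), and then (\ref{q1W}) and~(\ref{BC}) with $\varphi=\eta_{R^4}$, to get
\begin{equation}\label{apriori}
  |B_\rho|\le C\rho^2\quad(1\le\rho\le R^3),\qquad\int_{B_{R^3}}W\le C .
\end{equation}

Call an interval $[\rho_1,\rho_2]\subset[R,R^3]$ \emph{good} if $\rho_2\ge3\rho_1$ and
$\int_{B_\rho}K_\nu\le3\pi$ for all~$\rho$ in it. We claim that then
\begin{equation}\label{good}
  \int_{B_{\rho_1}}W\le C\Big(e+\frac1{\ln(\rho_2/\rho_1)}\Big).
\end{equation}
Let $\varphi$ be the function $\ln(\rho_2/d(x,\cdot))/\ln(\rho_2/\rho_1)$ truncated to
$[0,1]$. By~(\ref{apriori}), $\|\gr\varphi\|_g^2\le C/\ln(\rho_2/\rho_1)$. Every number
$z\le3\pi$ satisfies $z\le3\dist(z,4\pi\Int)$. Lemma~\ref{Lem.Degree} therefore yields
$$
  \int K_\nu\varphi^2=\int_0^1\Big(\int_{\{\varphi>s\}}K_\nu\Big)2s\,ds
  \le C\int\sqrt W\,\varphi\,|\gr\varphi| .
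$$
Inserting this into~(\ref{q1W}) we obtain
$-e\le C\|\gr\varphi\|_g^2-c\int W\varphi^2$, which proves~(\ref{good}).

Next we find a good interval. Let $k$ be a large universal integer. We may assume
$R\ge k^k$, by taking $c_*$ small. By~(\ref{apriori}), one of the $k$ annuli
$B_{\rho_2}\setminus B_{\rho_1}$ with $\rho_1=k^iR^2$, $\rho_2=k\rho_1$, $0\le i<k$,
carries at most $C/k$ of the integral of~$W$. For this annulus put $\eta:=\eta_{\rho_2}$.
On~$B_{\rho_1}$ we have $1-\eta^2\le4/k$, and $\int_{B_{\rho_1}}|\gr\eta|^2\le C/k^2$. We
split the integrals between $B_{\rho_1}$ and the annulus, and use $|K_\nu|\le CW$,
(\ref{swap}) and~(\ref{BC}). For $\rho_1\le\rho\le\rho_2$ this gives
$$
  \int_{B_\rho}K_\nu\le\int K_\nu\eta^2+\frac Ck\le\int K\eta^2+\frac C{\sqrt k}
  \le2\pi+\frac{C}{\sqrt k}.
$$
So $[\rho_1,\rho_2]$ is good if $k$ is large.

Now (\ref{good}) gives $\int_{B_{R^2}}|K_\nu|\le C(e+1/\ln k)\le3\pi$ for large~$k$ and
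small~$c_*$. Hence $[R,R^2]$ is good as well, and (\ref{good}) for this interval is the
assertion.
\end{PROOF}

\begin{proof}[\textsc{Proof of Theorem~\ref{Thm.Lower}:}]
Since $m$ and~$\xi$ are uniformly H\"older continuous, $\int_{B(x,1)}W\ge c$ for
$x\in\mathcal B$. By Lemma~\ref{Lem.Key}, there are universal $R$ and $c_1>0$ such that
$e(x,R)>c_1$ on~$\mathcal B$. Let $\{x_k\}$ be a maximal $1$-separated subset
of~$\mathcal B$. For each~$k$ choose an index~$i_k$ and a function~$\zeta_k$, admissible
in the definition of $e(x_k,R)$, with $q_{i_k}[\zeta_k]\le-c_1$.

The forms $q_0,q_1$ have universally bounded coefficients. Writing
$\varphi\zeta_k=s\zeta_k+(\varphi-s)\zeta_k$ with $s\in\Real$ and using Young's
inequality, we get
$$
  q_{i_k}[\varphi\zeta_k]\le-\frac{c_1}2s^2
  +C\int_{B(x_k,R^4)}\big(|\varphi-s|^2+|\gr\varphi|^2\big).
$$
We put $s=\varphi(y)$, average over $y\in B(x_k,1)$ and sum over~$k$. The discs
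$B(x_k,1)$ cover~$\mathcal B$, and the discs $B(x_k,R^4)$ have bounded overlap. So
(\ref{Poinc}) gives
\begin{equation}\label{sum}
  \sum_kq_{i_k}[\varphi\zeta_k]\le C\|\gr\varphi\|_g^2-c\int_{\mathcal B}\varphi^2 .
\end{equation}

To avoid cross terms, we add the densities of the trial functions. Let $\Phi_k:=\chi$ if
$i_k=0$ and $\Phi_k:=\Psi_{m/2}$ if $i_k=1$, and put
$$
  \Psi:=\Big(\Psi_{\hat m}^2+C_2\sum_k\zeta_k^2\Phi_k^2\Big)^{1/2}.
$$
Then $c\chi\le\Psi\le C\chi$ for any fixed~$C_2$. The inequality
$|\nabla|v||\le|\nabla v|$ for vector-valued functions~$v$ gives
$$
  \Qt[\varphi\Psi]\le\Qt[\varphi\Psi_{\hat m}]+C_2\sum_k\Qt[\varphi\zeta_k\Phi_k].
$$
By (\ref{q0}), (\ref{almost}), (\ref{q1}) and~(\ref{sum}), a large universal~$C_2$ yields
$$
  \Qt[\varphi\Psi]\le C\|\gr\varphi\|_g^2-c\int U\varphi^2 .
$$

It remains to pass from $U$ to~$V$. By~(\ref{VU}), the $L^2$ bound on~$U$ and the
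embedding $W^{1,2}\subset L^4$ on the patch,
\begin{align*}
  V(x)\varphi(x)^2&\le C\int_{P(x,r)}\big(U\varphi^2+U|\varphi-\varphi(x)|^2\big)\\
  &\le C\int_{P(x,r)}\big(U\varphi^2+|\gr\varphi|^2+|\varphi-\varphi(x)|^2\big).
\end{align*}
Integration in~$x$ and~(\ref{Poinc}) give
$\int V\varphi^2\le C\int U\varphi^2+C\|\gr\varphi\|_g^2$, which finishes the proof.
\end{proof}

Together with Theorem~\ref{Thm.Upper}, this proves Theorem~\ref{Thm.Main}.

\section{The Ground State}\label{Sec.Ground}
\begin{proof}[\textsc{Proof of Theorem~\ref{Thm.Ground}:}]
Since $\Sigma$ is not a plane, $V_0$ is positive on an open set, and $1\le\Lambda<\infty$.

\emph{Lower bound on $E_1$.}
Put $E:=\max\{E_1,0\}$. By (\ref{q0}) and~(\ref{q1}),
$q_i[\varphi]\ge-CE\|\varphi\|_g^2$ for $i=0,1$. Let $R$ exceed a large universal constant
and satisfy $ER^{10}\le1$. For any centre~$x$ and $\rho:=2R^4$, (\ref{BC})
and~(\ref{eta}) give
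$$
  \|\gr\eta_\rho\|_g^2\le2\pi-q_0[\eta_\rho]\le2\pi+CR^{-2}\|\gr\eta_\rho\|_g^2 .
$$
Thus $|B(x,R^4)|\le CR^8$, and consequently $e(x,R)\le CR^{-2}$. By~(\ref{VU}) and
Lemma~\ref{Lem.Key},
$$
  \int_{B(x,R-1)}V_0\le C\int_{B(x,R)}W\le\frac C{\ln R}\qquad\text{for all }x\in\Sigma .
$$
Distinguishing the cases $\rho\le R-1$ and $\rho>R-1$ in the definition of~$\Lambda$, we
get $\Lambda\ge c\ln R$. So $R$ cannot be arbitrarily large, which means that $E_1>0$. If
$E_1$ is below a small universal constant, the choice $R=E_1^{-1/10}$ gives
$1+\ln(\kappa_1^2/E_1)\le C\Lambda$. Otherwise this follows from $\Lambda\ge1$.

\emph{Upper bound on $E_1$.}
Since $E_1\le\kappa_1^2$, it suffices to prove $E_1\le C\exp(-c\Lambda)$ for
large~$\Lambda$. We write $o(1)$ for quantities which tend to zero as $\Lambda\to\infty$,
at a universal rate. For $\rho:=\exp(\Lambda/2-1)$ the definition of~$\Lambda$ gives
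\begin{equation}\label{small}
  \int_{B(x,\rho)}V_0\le\frac2\Lambda\qquad\text{for all }x\in\Sigma .
\end{equation}
By Lemma~\ref{Lem.V}(b), $\sup V_0=o(1)$. By Lemma~\ref{Lem.V}(a), the oscillation of~$n$
on discs of bounded radius is then~$o(1)$. The average
$\bar n(y):=\int\theta(x,y)n(x)\,d\Sigma(x)$ satisfies $|\bar n-n|=o(1)$ and
$|\gr\bar n|^2\le CV_0$.

We recall an elementary inequality in a flat disc of radius $s\ge2$: the means of a
function~$h$ over any two unit discs inside it differ by at most
$C(\ln s)^{1/2}\|\nabla h\|_{L^2}$. Put $R:=\exp(\varepsilon\Lambda)$, with a small
universal $\varepsilon<\frac14$. Suppose that the patch $P(x,s)$ can be continued, with
slope at most one, up to some radius $s\le4R$. It lies in $B(x,2s)\subset B(x,\rho)$. The
inequality just recalled, applied to~$\bar n$, and (\ref{small}) give
$|n-n(x)|\le C\sqrt\varepsilon+o(1)$ on it; for $s\le2$ this is already known. Hence the
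slope is in fact at most~$\frac12$. By completeness and continuity in~$s$, the patch
$P(x,4R)$ exists and has slope at most one, for every~$x$.

If $\varphi$ vanishes outside $B(x,2R)$, the same inequality bounds its means over the
unit discs of this patch by $C(\ln R)^{1/2}\|\gr\varphi\|_g$. Covering the support by such
discs with bounded overlap and using the Poincar\'e inequality on each of them, we get
$$
  c_+\int V\varphi^2\le C\Big(\frac{\ln R}{\Lambda}+\sup V_0\Big)\|\gr\varphi\|_g^2
  \le\|\gr\varphi\|_g^2
$$
for small~$\varepsilon$ and large~$\Lambda$.

Finally, $|B(x,s)|$ is comparable to~$s^2$ for $s\le4R$. The discs of radius~$2R$ about a
maximal $R$-separated set therefore have bounded overlap. They carry
functions~$\vartheta_k$ with $\sum\vartheta_k^2=1$ and
$\sum|\gr\vartheta_k|^2\le CR^{-2}$. Applying the last estimate to $\vartheta_k\varphi$,
now with arbitrary~$\varphi$, and summing, we obtain $-\Delta_g-c_+V\ge-CR^{-2}$.
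Theorem~\ref{Thm.Main} then gives $E_1\le C\exp(-2\varepsilon\Lambda)$.
\end{proof}

In the examples $a=1$, $\varepsilon>0$ is small, and $\asymp$ denotes two-sided bounds
which are uniform in~$\varepsilon$.

\begin{Ex}[Mildly Curved Plane]
For the graph of $\varepsilon h$ with $0\ne h\in C_0^\infty(\Real^2)$, the function~$V_0$
has bounded support and $\int V_0\asymp\varepsilon^2$. Hence
$|\ln E_1|\asymp\varepsilon^{-2}$, in agreement with the expansion of~\cite{EK}.
\end{Ex}

\begin{Ex}[Flat Hyperboloid]
For the graph of $\varepsilon\sqrt{1+|x|^2}$ one has
$V_0\asymp\varepsilon^2/(1+|x|^2)$. Its largest integral over a disc of radius $\rho\ge1$
is of order $\varepsilon^2(1+\ln\rho)$. Optimizing in~$\rho$, we find the much stronger
binding $|\ln E_1|\asymp\varepsilon^{-1}$.
\end{Ex}

\section{A Layer with Fine Corrugation}\label{Sec.Counter}
Let $a=1$ and let $\Sigma_\varepsilon$ be the graph of
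$\varepsilon^2h(x_1,x_2)\sin(x_1/\varepsilon)$, where $0\ne h\in C_0^\infty(\Real^2)$ and
$|h|\le\frac12$. The principal curvatures are $-h\sin(x_1/\varepsilon)+O(\varepsilon)$ and
$O(\varepsilon)$, so \AssWidth\ holds for small~$\varepsilon$. As $\varepsilon\to0$, the
metric tends uniformly to the flat one and $\frac14(k_1-k_2)^2$ tends weakly to $h^2/8$.

For every $s>0$, the form of $-\Delta-sh^2/8$ on~$\Real^2$ is negative on a suitable
logarithmic cut-off. The same trial function shows that
$-\Delta_g-\frac s4(k_1-k_2)^2$ has an eigenvalue below some $-E<0$, with $E$ independent
of small~$\varepsilon$.

On the other hand, the normal differs from a constant by $O(\varepsilon)$, and only on a
bounded set. Hence $\int V_0=O(\varepsilon^2)$, and Theorem~\ref{Thm.Ground} shows that
$E_1$ is exponentially small in~$\varepsilon^{-2}$. The first inequality of
Theorem~\ref{Thm.Main} therefore fails for the potential of~(\ref{thin}), however small
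the coupling constant is.

\begin{thebibliography}{KRT}
\bibitem[BC]{BC}
P.~B\'erard and P.~Castillon, \emph{Inverse spectral positivity for surfaces},
Rev. Mat. Iberoam. \textbf{30} (2014), 1237--1264.
\bibitem[CEK]{CEK}
G.~Carron, P.~Exner, and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Topologically nontrivial
quantum layers}, J. Math. Phys. \textbf{45} (2004), 774--784.
\bibitem[DEK]{DEK}
P.~Duclos, P.~Exner, and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Bound states in curved quantum
layers}, Commun. Math. Phys. \textbf{223} (2001), 13--28.
\bibitem[EK]{EK}
P.~Exner and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Bound states in mildly curved layers},
J. Phys. A \textbf{34} (2001), 5969--5985.
\bibitem[EL]{EL}
P.~Exner and V.~Lotoreichik, \emph{Spectral asymptotics of the Dirichlet Laplacian on a
generalized parabolic layer}, Integral Equations Operator Theory \textbf{92} (2020).
\bibitem[FK]{FK}
P.~Freitas and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{A lower bound to the spectral threshold in
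curved quantum layers}, arXiv:1602.04990.
\bibitem[GT]{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second
order}, 2nd ed., Springer, Berlin, 1983.
\bibitem[HLW]{HLW}
B.~Hua, Z.~Lu, and Z.~Wang, \emph{Quantum layer conjecture and a theorem of White},
arXiv:2612.42433.
\bibitem[KRT]{KRT}
D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond, and M.~Tu\v{s}ek, \emph{The magnetic Laplacian in
shrinking tubular neighborhoods of hypersurfaces}, J. Geom. Anal. \textbf{25} (2015),
2546--2564.
\bibitem[LL]{LL}
C.~Lin and Z.~Lu, \emph{Existence of bound states for layers built over hypersurfaces in
$\Real^{n+1}$}, J. Funct. Anal. \textbf{244} (2007), 1--25.
\bibitem[LR]{LR}
Z.~Lu and J.~Rowlett, \emph{On the discrete spectrum of quantum layers},
J. Math. Phys. \textbf{53} (2012), 073519.
\bibitem[OP]{OP}
T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Discrete spectrum of interactions
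concentrated near conical surfaces}, arXiv:1612.01798.
\bibitem[Wh]{Wh}
B.~White, \emph{Complete surfaces of finite total curvature},
J. Differential Geom. \textbf{26} (1987), 315--326.
\end{thebibliography}

\end{document}
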